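\documentclass{amsproc}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[matrix,arrow,cmtip]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{addendum}[equation]{Addendum}

\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\holim}{\operatornamewithlimits{holim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title{Bi-relative algebraic $K$-theory and\\ two-by-two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The relative algebraic $K$-theory of an ideal depends on the ring that
contains the ideal, and bi-relative $K$-theory records this dependence.
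Corti\~{n}as~\cite{cortinas} expressed the rational bi-relative groups
in terms of cyclic homology. Geisser and Hesselholt~\cite{gh} then
expressed the groups with finite coefficients in terms of topological
cyclic homology. We give a short proof of the latter theorem, in its
original form as an isomorphism of pro-abelian groups. The idea is that
two rings with a common ideal are the two diagonal corners of one ring
of two-by-two matrices.

By a \emph{Milnor triple} $(A,B,I)$ we mean a homomorphism
$f \colon A \to B$ of unital associative rings together with a
two-sided ideal $I \subset A$ that $f$ maps bijectively onto a
two-sided ideal of $B$. We denote the latter ideal by $I$ as well. For
a functor $E$ from rings to spectra, we put
$$E(A,I) = \operatorname{fib}(E(A) \to E(A/I)), \qquad
E(A,B,I) = \operatorname{fib}(E(A,I) \to E(B,I)).$$
We write $K$ for non-connective $K$-theory.

\begin{introthm}[Geisser--Hesselholt]\label{main}Let $(A,B,I)$ be a
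Milnor triple, let $p$ be a prime, and let $q$ and $v \geqslant 1$ be
integers. Then the cyclotomic trace
$$K_q(A,B,I,\Z/p^v) \to \{\TC_q^n(A,B,I;p,\Z/p^v)\}_{n \geqslant 1}$$
is an isomorphism of pro-abelian groups.
\end{introthm}

The proof in~\cite{gh} reduces to ideals of free rings, following Cuntz
and Quillen~\cite{cuntzquillen}. It then establishes pro-versions of the
excision theorems of Suslin and Wodzicki~\cite{suslin,suslinwodzicki}
for $K$-theory and for topological Hochschild homology. The shortest
route to Thm.~\ref{main} that we know of in the literature combines two
later results. One is the theorem of Clausen, Mathew, and
Morrow~\cite[Sect.~2.3]{cmm} that the tower $\{\TC^n\}$ is pro-constant
modulo $p$. The other is the following theorem of Land and
Tamme~\cite{landtamme}, whose terms are recalled at the end of this
introduction.

\begin{introthm}[Land--Tamme]\label{excision}If $E$ is a truncating
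invariant, then $E(A,B,I)$ is contractible for every Milnor triple
$(A,B,I)$.
\end{introthm}

Building on work of Tamme~\cite{tamme}, Land and Tamme embed $\Perf(A)$
in the lax pullback of $\Perf(A/I)$ and $\Perf(B)$ over $\Perf(B/I)$.
They show that the quotient is the category of perfect modules over a
ring spectrum, fit this ring spectrum into a coherent diagram with the
four given rings, and identify the underlying diagram of spectra. Their
method applies to all pullback squares of ring spectra. For an account
of excision in the setting of dualizable categories, see Mukherjee and
Nikolaus~\cite[Sect.~6]{mukherjeenikolaus}.

We prove both results here. The main simplification is in the proof of
Thm.~\ref{excision}. In Sect.~\ref{localizingsection} we observe that if
$e$ is an idempotent in a ring $S$, and if $J \subset SeS$ is a two-sided
ideal, then
$$E(eSe,eJe) \to E(S,J)$$
is an equivalence. In Sect.~\ref{proofsection} we apply this to the two
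diagonal idempotents of
$$S = \begin{pmatrix} A & I \\ B & B \end{pmatrix}, \qquad
J = \begin{pmatrix} I & I \\ I & I \end{pmatrix}.$$
This gives $E(A,I) \simeq E(S,J) \simeq E(B,I)$, and a comparison with
$M_2(B)$ shows that the map induced by $f$ is an equivalence.

The principle of embedding $\Perf(A)$ in a larger category, with a
connective ring spectrum as the quotient, is taken
from~\cite{tamme,landtamme}. What we add is that the larger category can
be taken to come from an ordinary ring in which both $A$ and $B$ are
corners. Full faithfulness and connectivity are then immediate. No lax
pullback is formed, no decomposition of the larger category is needed,
and the comparison with $f$ takes place in a strictly commutative
diagram of rings.

We have not seen this proof elsewhere, but its ingredients are known.
For a nodal or cuspidal curve, its normalization, and the conductor, the
ring $S$ is the Auslander order that Burban and Drozd~\cite{burbandrozd}
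use to embed $\Perf(A)$. Chen and Xi~\cite{chenxi} compute the $K$-theory
of rings with an idempotent, and of many matrix rings, by localization
under homological hypotheses on $SeS$. Lemma~\ref{quotient} below is the
standard derived quotient by an idempotent; see~\cite{bcl,kalckyang}.
Comparing two corners of a matrix ring is a familiar device in proofs of
Morita invariance; compare Cuntz~\cite{cuntz}.

Sect.~\ref{tcsection} contains a direct proof of the pro-constancy
theorem, and a reader who is willing to quote~\cite{cmm} may skip it. It
uses the description of $\TC^n$ given by Nikolaus and Scholze~\cite{ns}
and the idea, from~\cite[Sect.~2.2]{cmm}, of reducing to $\Fp$-module
spectra. Apart from general facts about module categories and cyclotomic
spectra, we quote only the localization theorems for $K$ and $\TC$ and
the theorem of Dundas and McCarthy. These are also the inputs
of~\cite{landtamme}. Each is stated where it is used.

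Rings are unital and associative, ring spectra are
$\mathbb{E}_1$-algebras, and modules are right modules. We write $D(Q)$
for the stable $\infty$-category of modules over a ring spectrum $Q$ and
$\Perf(Q)$ for the thick subcategory generated by $Q$. A sequence
$\mathcal{A} \to \mathcal{B} \to \mathcal{C}$ of small idempotent complete
stable $\infty$-categories is \emph{exact} if the first functor is fully
faithful and the second exhibits $\mathcal{C}$ as the idempotent
completion of the Verdier quotient $\mathcal{B}/\mathcal{A}$. A
\emph{localizing invariant} is a functor $E$ from such
$\infty$-categories to spectra that takes exact sequences to fiber
sequences. It need not preserve filtered colimits. We abbreviate
$E(\Perf(Q))$ to $E(Q)$. A localizing invariant is \emph{truncating} if
$E(Q) \to E(\pi_0Q)$ is an equivalence for every connective ring
spectrum $Q$.

\section{Localizing invariants}\label{localizingsection}

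In this section we compare an ideal with one of its corners.

\begin{thm}\label{corner}Let $E$ be a truncating invariant, let $e$ be an
idempotent in a ring $S$, and let $J$ be a two-sided ideal of $S$
contained in $SeS$. Then the inclusion of $eSe$ in $S$ induces an
equivalence
$$E(eSe,eJe) \xrightarrow{\sim} E(S,J).$$
\end{thm}

The inclusion does not preserve the unit, so we first say how it induces
a map. We represent finitely generated projective modules by idempotent
matrices, and maps between them by matrices. An additive and
multiplicative map of rings $h \colon S \to S'$ can be applied to the
entries of these matrices. Passing to bounded complexes, we get a functor
$\Perf(S) \to \Perf(S')$, which is equivalent to $- \otimes_S h(1)S'$.
This construction is strictly compatible with composition. Hence $E(S)$
and $E(S,J)$ are functorial for homomorphisms that need not preserve the
unit.

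We use two general facts about module categories.

(i) Let $\mathcal{A} \subset \Perf(S)$ be a thick subcategory, and let
$\mathcal{L} \subset D(S)$ be the localizing subcategory that it
generates. Then $\Perf(S)/\mathcal{A} \to D(S)/\mathcal{L}$ is fully
faithful~\cite[Thm.~2.1]{neeman}.

(ii) The functor $Q \mapsto (\Perf(Q),Q)$ is an equivalence from ring
spectra to pairs $(\mathcal{C},C)$ of a small idempotent complete stable
$\infty$-category and an object that generates it as a thick subcategory.
The inverse takes $(\mathcal{C},C)$ to the endomorphism ring spectrum of
$C$; see~\cite{schwedeshipley} and~\cite[Sect.~7.1.2]{lurie}.

\begin{lem}\label{quotient}Let $e$ be an idempotent in a ring $S$. The
canonical projection factors as $S \to Q \to S/SeS$, where $Q = Q(S,e)$ is
a connective ring spectrum, the second map is an isomorphism on $\pi_0$,
and the sequence
$$\Perf(eSe) \to \Perf(S) \to \Perf(Q)$$
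is exact.
\end{lem}

\begin{proof}The functor $- \otimes_{eSe}^L eS \colon D(eSe) \to D(S)$ has
the right adjoint $M \mapsto Me$. The unit
$N \to N \otimes_{eSe}^L eSe$ is an equivalence, so the functor is fully
faithful. It identifies $D(eSe)$ and $\Perf(eSe)$ with the localizing and
the thick subcategory generated by $eS$. The quotient $D(S)/D(eSe)$ is
therefore the full subcategory of modules $M$ with $Me = 0$, and the
quotient functor takes $M$ to the cofiber $LM$ of the counit
$Me \otimes_{eSe}^L eS \to M$.

The idempotent completion of $\Perf(S)/\Perf(eSe)$ is generated by the
image of $S$. Let $Q$ be the endomorphism ring spectrum of this object.
Then~(ii) provides the map $S \to Q$ and the exact sequence. By~(i), the
underlying spectrum of $Q$ is $\map(LS,LS) \simeq \map(S,LS) \simeq LS$,
so there is a cofiber sequence
\begin{equation}\label{cofiber}
Se \otimes_{eSe}^L eS \to S \to Q.
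\end{equation}
The first term is connective, and the image of its $\pi_0$ in $S$ is
$SeS$. Hence $Q$ is connective, and $S \to \pi_0Q$ is surjective with
kernel $SeS$.

Finally, $\Perf(S) \to \Perf(S/SeS)$ annihilates $eS$, so it factors
through $\Perf(Q)$. By~(ii), this gives a map of ring spectra
$Q \to S/SeS$ under $S$. It is an isomorphism on $\pi_0$ by the previous
paragraph.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{corner}]Consider the following diagram,
which is induced by a commutative diagram of rings:
\begin{equation}\label{rectangle}
\vcenter{\xymatrix{
{E(eSe)} \ar[r] \ar[d] &
{E(eSe/eJe)} \ar[r] \ar[d] &
{E(0)} \ar[d] \\
{E(S)} \ar[r] &
{E(S/J)} \ar[r] &
{E(S/SeS).}
}}
\end{equation}
By Lemma~\ref{quotient}, $E(eSe) \to E(S) \to E(Q)$ is a fiber sequence,
and $E(Q) \to E(S/SeS)$ is an equivalence. So the outer rectangle is
cartesian.

Let $\bar{e}$ be the image of $e$ in $\bar{S} = S/J$. Then
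$\bar{e}\bar{S}\bar{e} = eSe/eJe$, and
$\bar{S}/\bar{S}\bar{e}\bar{S} = S/SeS$ because $J \subset SeS$. The same
argument applied to $(\bar{S},\bar{e})$ shows that the right-hand square
is cartesian. Hence the left-hand square is cartesian, which is the
assertion.
\end{proof}

\section{Topological cyclic homology}\label{tcsection}

The purpose of this section is to prove the following result of Clausen,
Mathew, and Morrow~\cite[Sect.~2.3]{cmm}. Cyclotomic spectra are
understood in the sense of~\cite{hm}, and we call one connective if its
underlying spectrum is.

\begin{thm}\label{constant}Let $T$ be a connective cyclotomic spectrum,
let $p$ be a prime, and let $q$ and $v \geqslant 1$ be integers. Then the
canonical map
$$\TC_q(T;p,\Z/p^v) \to \{\TC_q^n(T;p,\Z/p^v)\}_{n \geqslant 1}$$
is an isomorphism of pro-abelian groups.
\end{thm}

We call a tower of spectra $\{Y_n\}$ \emph{pro-constant} if each
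$\{\pi_qY_n\}$ is isomorphic to a constant pro-abelian group. By the
Milnor sequence, this holds if and only if
$\pi_q(\holim Y_n) \to \{\pi_qY_n\}$ is an isomorphism of pro-abelian
groups for all $q$. The five lemma then shows that if two terms of a fiber
sequence of towers are pro-constant, so is the third.

We write $\T$ for the circle group. The spectrum $\TC^{n+1}(T;p)$ is the
homotopy equalizer of the restriction map and the inclusion of fixed
points,
$$R, F \colon T^{C_{p^n}} \to T^{C_{p^{n-1}}},$$
and the fiber of $R$ is the homotopy orbit spectrum
$T_{hC_{p^n}}$~\cite{hm}. Since $RF = FR$, both maps induce maps
$\TC^{n+1}(T;p) \to \TC^n(T;p)$. The structure maps of the tower are those
induced by $R$, and $\TC(T;p)$ is the homotopy limit.

The two induced maps are homotopic. Indeed, a point of the homotopy
equalizer is a pair $(x,\gamma)$ with $\gamma$ a path from $Rx$ to $Fx$. A
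homotopy from $(Rx,R\gamma)$ to $(Fx,F\gamma)$ is given at time $t$ by the
point $\gamma(t)$ together with the path $R\gamma|_{[t,1]}$ followed by
$F\gamma|_{[0,t]}$. So, in proving pro-constancy, we may and will use $F$
as the structure map of every tower in this section.

We recall the following from~\cite[Lemma~II.4.1, Prop.~II.4.6]{ns}. Let
$\T$ act on the Tate spectrum $T^{tC_p}$ through $\T \cong \T/C_p$, and let
$\Gamma$ denote the map from fixed points to homotopy fixed points. The
cyclotomic structure gives a $\T$-equivariant map
$\varphi \colon T \to T^{tC_p}$, and for $T$ connective and
$n \geqslant 1$, there is a cartesian square
\begin{equation}\label{tate}
\vcenter{\xymatrix@C=12mm{
{T^{C_{p^n}}} \ar[r]^-{R} \ar[d]^{\Gamma} &
{T^{C_{p^{n-1}}}} \ar[d]^{\varphi\Gamma} \\
{T^{hC_{p^n}}} \ar[r]^-{\can} &
{(T^{tC_p})^{hC_{p^{n-1}}}.}
}}
\end{equation}
These squares are the $C_{p^n}/C_p$-fixed points of one square of
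$\T/C_p$-spectra, so they form a square of towers with respect to $F$. The
next lemma is a version for towers of a step in the proof
of~\cite[Thm.~II.4.10]{ns}.

\begin{lem}\label{formula}For every connective cyclotomic spectrum $T$,
there is a fiber sequence of towers
$$\{\TC^{n+1}(T;p)\}_{n \geqslant 1} \to
\{T^{hC_{p^n}}\}_{n \geqslant 1} \xrightarrow{\can - \varphi F}
\{(T^{tC_p})^{hC_{p^{n-1}}}\}_{n \geqslant 1}.$$
\end{lem}

\begin{proof}Replacing the horizontal maps in~(\ref{tate}) by $F$ and
$\varphi F$ gives a second commutative square of towers. Subtracting it
from the first, we obtain a square with horizontal maps $R - F$ and
$\can - \varphi F$. It suffices to show that this square is cartesian.

For $n \geqslant 0$, let $P_n$ and $P_n'$ be the fibers of the maps $\Gamma$
and $\varphi\Gamma$ with source $T^{C_{p^n}}$, and let
$c \colon P_n \to P_n'$ be the canonical map. We must show that
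$R - cF \colon P_n \to P_{n-1}'$ is an equivalence. By~(\ref{tate}), the map
$R \colon P_n \to P_{n-1}'$ is an equivalence, so we can write
$$R - cF = R \circ (1 - \iota F), \qquad
\iota = R^{-1}c \colon P_{n-1} \to P_n.$$
Since $R$ and $c$ are maps of towers, $\iota$ commutes with $F$. Hence the
endomorphism $(\iota F)^n = \iota^nF^n$ of $P_n$ factors through
$P_0 = 0$. Thus $\iota F$ is nilpotent, and $1 - \iota F$ is an equivalence.
\end{proof}

\begin{lem}\label{borel}Let $Y$ be an $\Fp$-module spectrum with an
$\Fp$-linear $\T$-action. Then the tower $\{Y^{hC_{p^n}}\}$ is
pro-constant.
\end{lem}

\begin{proof}We view $Y$ as a module over the connective ring spectrum
$\Lambda = \Fp \wedge \T_+$. Let $N_n$ be the fiber of the map of
$\Lambda$-modules $\Fp \wedge (\T/C_{p^n})_+ \to \Fp$. Mapping into $Y$
gives a fiber sequence of towers
$$Y^{h\T} \to \{Y^{hC_{p^n}}\} \to \{\map_{\Lambda}(N_n,Y)\}$$
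whose first term is constant. The only non-zero homotopy group of $N_n$ is
$\pi_1N_n = H_1(\T/C_{p^n},\Fp)$. The projection
$\T/C_{p^n} \to \T/C_{p^{n+1}}$ has degree $p$, so $N_n \to N_{n+1}$ is zero
on $\pi_1$. Over a connective ring spectrum, a map between modules
concentrated in the same single degree is determined up to homotopy by its
effect on that homotopy group. Hence $N_n \to N_{n+1}$ is null-homotopic.
The third tower therefore has null-homotopic structure maps, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{constant}]Let $M$ be a spectrum with
trivial $\T$-action. Geometric fixed points commute with $- \wedge M$, so
$T \wedge M$ is a cyclotomic spectrum. The functor
$$M \mapsto Z(M) = \{\TC^n(T \wedge M;p)\}$$
preserves fiber sequences. We must therefore show that $Z(M_v)$ is
pro-constant, where $M_v$ is the mod $p^v$ Moore spectrum.

Both $T \wedge \Fp$ and $(T \wedge \Fp)^{tC_p}$ are $\Fp$-module spectra
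with an $\Fp$-linear $\T$-action, since the Tate construction can be formed
in $\Fp$-modules. So $Z(\Fp)$ is pro-constant by Lemmas~\ref{formula}
and~\ref{borel}. The homotopy groups of $M_v$ are finite $p$-groups. Hence
each Postnikov section $\tau_{\leqslant k}M_v$ is built from suspensions of
$\Fp$ by finitely many extensions, and $Z(\tau_{\leqslant k}M_v)$ is
pro-constant.

The spectrum $T' = T \wedge \tau_{>k}M_v$ is $k$-connected. So are its
homotopy orbit spectra, which are the fibers of the maps $R$, and by
induction so are all the spectra $(T')^{C_{p^n}}$. It follows that
$\TC^n(T';p)$ is $(k-1)$-connected for all $n$. Thus
$\pi_qZ(M_v) \cong \pi_qZ(\tau_{\leqslant k}M_v)$ for $k > q$, and
$Z(M_v)$ is pro-constant.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{excision}}
\label{proofsection}

We now deduce Thm.~\ref{excision} from Thm.~\ref{corner}, and then prove
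Thm.~\ref{main}. Let $(A,B,I)$ be a Milnor triple. We define a
multiplication on the abelian group
$S = \left(\begin{smallmatrix} A & I \\ B & B \end{smallmatrix}\right)$ by
$$\begin{pmatrix} a & x \\ b & c \end{pmatrix}
\begin{pmatrix} a' & x' \\ b' & c' \end{pmatrix} =
\begin{pmatrix} aa' + xb' & ax' + xc' \\
bf(a') + cb' & bx' + cc' \end{pmatrix},$$
where $xb' \in I$ is regarded as an element of $A$. Let
$g \colon S \to M_2(B)$ be the map that applies $f$ to the upper left
entry, and let $r \colon S \to A/I$ take a matrix to the class of that
entry. Both maps are additive and multiplicative and preserve the unit.
Since $I \cap \ker f = 0$, the map $(r,g)$ is injective. It identifies $S$
with a subring of $A/I \times M_2(B)$, so $S$ is a ring. The preimage of
$0 \times M_2(I)$ is the two-sided ideal
$J = \left(\begin{smallmatrix} I & I \\ I & I \end{smallmatrix}\right)$.

\begin{proof}[Proof of Thm.~\ref{excision}]Let
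$e_1 = \operatorname{diag}(1,0)$ and $e_2 = \operatorname{diag}(0,1)$. We
claim that $J$ is contained in both $Se_1S$ and $Se_2S$. A matrix with zero
diagonal lies in $e_1Se_2 + e_2Se_1$, and hence in both ideals. For
$x \in I$, the identities
$$\begin{pmatrix} x & 0 \\ 0 & 0 \end{pmatrix} =
\begin{pmatrix} 0 & x \\ 0 & 0 \end{pmatrix}
\begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix}, \qquad
\begin{pmatrix} 0 & 0 \\ 0 & x \end{pmatrix} =
\begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix}
\begin{pmatrix} 0 & x \\ 0 & 0 \end{pmatrix}$$
show that the diagonal matrices in $J$ also lie in both ideals. This proves
the claim. In $M_2(B)$, each of $e_1$ and $e_2$ generates the unit ideal.

Let $i_k$ and $j_k$ be the inclusions of the $k$th diagonal corner in $S$
and in $M_2(B)$. Since $gi_1 = j_1f$ and $gi_2 = j_2$, we have a
commutative diagram
\begin{equation}\label{corners}
\vcenter{\xymatrix@C=12mm{
{E(A,I)} \ar[r]^-{i_{1*}} \ar[d]^{f_*} &
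{E(S,J)} \ar[d]^{g_*} &
{E(B,I)} \ar[l]_-{i_{2*}} \ar@{=}[d] \\
{E(B,I)} \ar[r]^-{j_{1*}} &
{E(M_2(B),M_2(I))} &
{E(B,I).} \ar[l]_-{j_{2*}}
}}
\end{equation}
The four horizontal maps are equivalences by Thm.~\ref{corner}. The
right-hand square shows that $g_*$ is an equivalence, and the left-hand
square then shows that $f_*$ is an equivalence.
\end{proof}

To apply Thm.~\ref{excision}, we use the following two theorems.

(a) The functors $K$ and $\TC(-;p)$ extend from rings to localizing
invariants, and the cyclotomic trace extends to a natural transformation
between them; see~\cite[Sects.~9--10]{bgt} and~\cite{blumbergmandell}.

(b) For every connective ring spectrum $Q$, the cyclotomic trace from the
fiber of $K(Q) \to K(\pi_0Q)$ to the fiber of
$\TC(Q;p) \to \TC(\pi_0Q;p)$ is an equivalence after $p$-completion. This
is the theorem of McCarthy~\cite{mccarthy} and Dundas~\cite{dundas}. They
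use connective $K$-theory, but the fiber is the same, since
$K_q(Q) \to K_q(\pi_0Q)$ is an isomorphism for
$q \leqslant 0$~\cite[Thm.~9.53]{bgt}.

\begin{proof}[Proof of Thm.~\ref{main}]Let $E$ be the smash product of the
mod $p^v$ Moore spectrum with the fiber of $K \to \TC(-;p)$. It is a
localizing invariant by~(a), and it is truncating by~(b). So $E(A,B,I)$ is
contractible by Thm.~\ref{excision}. The map of the statement is the
composite
$$K_q(A,B,I,\Z/p^v) \to \TC_q(A,B,I;p,\Z/p^v) \to
\{\TC_q^n(A,B,I;p,\Z/p^v)\}_{n \geqslant 1},$$
and we have just shown that the first map is an isomorphism for all $q$.
Thm.~\ref{constant} applies to the topological Hochschild spectra of $A$,
$A/I$, $B$, and $B/I$. Since pro-constant towers are closed under fibers,
the second map is an isomorphism of pro-abelian groups.
\end{proof}

Although it is not needed above, we note that the same diagram describes
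the bi-relative term of every localizing invariant. A description of this
form is due to Land and Tamme~\cite{landtamme}.

\begin{addendum}Let $Q = Q(S,e_1)$. Then
$\pi_qQ \cong \operatorname{Tor}_q^A(B,A/I)$, and for every localizing
invariant $E$, there is a fiber sequence
$$\Sigma E(A,B,I) \to E(Q) \to E(B/I).$$
\end{addendum}

\begin{proof}For an idempotent $e$ in any ring $S$, put $e' = 1 - e$. The
first map in~(\ref{cofiber}) is the sum of four components, one for each
matrix position, and three of them are equivalences. So $Q(S,e)$ is the
cofiber of
$$e'Se \otimes_{eSe}^L eSe' \to e'Se'.$$
For the ring $S$ of this section, this gives
$Q(S,e_1) \simeq B \otimes_A^L A/I$ and $Q(S,e_2) \simeq A/I$. For the
triangular ring $S/J$ it gives the discrete rings $B/I$ and $A/I$, and for
$M_2(B)$ and $M_2(B/I)$ it gives zero.

The proof of Thm.~\ref{corner} applies to every localizing invariant if the
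two ring spectra that occur in it are discrete. Hence $i_{2*}$, $j_{1*}$,
and $j_{2*}$ in~(\ref{corners}) are still equivalences, and $E(A,B,I)$ is
equivalent to the fiber of $i_{1*}$. The right-hand square
of~(\ref{rectangle}) for $e = e_1$ is still cartesian. So the fiber of
$i_{1*}$ is the total fiber of the outer rectangle. By
Lemma~\ref{quotient}, this is the desuspension of the fiber of
$E(Q) \to E(B/I)$.
\end{proof}

\end{document}
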